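\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,bm}

\title{Sharp Capacity Estimates for Additive L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{problem}{Open problem}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\e}{\epsilon}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\capa}{\mathrm{cap}_{\bm\Psi}}
\newcommand{\vol}{\mathrm{vol}_{\bm\Psi}}
\newcommand{\I}{I_{\bm\Psi}}
\newcommand{\K}{K_{\bm\Psi}}
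\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\begin{document}

\begin{abstract}
Let $\X(\bm t):=X_1(t_1)+\cdots+X_N(t_N)$, where the $X_j$'s are independent
L\'evy processes on $\R^d$. Khoshnevisan and Xiao proved that the Minkowski
sum of the range of $\X$ and a Borel set $F$ has positive expected volume
exactly when a Fourier-analytic capacity of $F$ is positive. We show that if
each $X_j$ is run up to an independent mean-one exponential time, then the
expected volume lies between $2^{-N}$ and $\binom{2N-1}{N}$ times that
capacity. If one of the $X_j$'s is symmetric, then the upper constant drops to
$\binom{2N-2}{N-1}$, and this is optimal in every dimension. Without any
symmetry, we also prove a strong-type capacitary inequality with the optimal
constant $4^N$. The proofs rest on an estimate for independent Markov chains
which lowers a constant of Lyons, Peres, and Schramm from $64$ to $12$.
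\end{abstract}
\maketitle

\section{\bf Introduction}
\subsection{Background}
Kakutani (1944) discovered that capacity decides which sets are hit by
Brownian motion. For a general L\'evy process $X$, the corresponding question
is whether the sausage $X(\R_+)\oplus F$ can have positive Lebesgue measure,
where $\oplus$ denotes Minkowski addition. It was answered by Kesten (1969)
for single points and by Hawkes (1979, 1984) for general sets. Questions about
several independent processes are harder, because a set of multiparameter times
need not have a first element. Fitzsimmons and Salisbury (1989) found a way
around this obstacle in their work on intersections of Markov processes.

Let $X_1,\ldots,X_N$ be independent L\'evy processes on $\R^d$, with
$\E\exp(i\xi\cdot X_j(t))=\exp(-t\Psi_j(\xi))$. They define the
\emph{additive L\'evy process}
\[
  \X(\bm t):=X_1(t_1)+\cdots+X_N(t_N)\qquad(\bm t\in\R^N_+).
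\]
For a finite signed measure $\mu$ write
$\hat\mu(\xi):=\int e^{i\xi\cdot x}\mu(dx)$, and set
\[
  \K(\xi):=\prod_{j=1}^N\Re\Big(\frac1{1+\Psi_j(\xi)}\Big),\qquad
  \I(\mu):=\frac1{(2\pi)^d}\int_{\R^d}|\hat\mu(\xi)|^2\K(\xi)\,d\xi .
\]
The capacity of a Borel set $F$ is $\capa(F):=1/\inf\I(\mu)$, where $\mu$
ranges over the probability measures carried by compact subsets of $F$. With
$\lambda_d$ denoting Lebesgue measure, the main theorem of Khoshnevisan and
Xiao (2007) states that
\begin{equation}\label{eq:KX}
  \E\big[\lambda_d\big(\X(\R^N_+)\oplus F\big)\big]>0
  \quad\Leftrightarrow\quad \capa(F)>0 .
\end{equation}
Khoshnevisan, Xiao, and Zhong (2003) had proved this under a sector-type
condition. Yang (2007a, 2007b) removed that condition independently, and
treated more general sets of times.

Thus the qualitative question is settled. Much less is known about how closely
capacity determines the volume. For one Markov chain, Benjamini, Pemantle, and
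Peres (1995) showed that hitting probabilities and Martin capacities agree
within a factor of $2$, and that $2$ is sharp. For two chains, Salisbury (1996)
obtained the factor $1024$. Lyons, Peres, and Schramm (2003, Theorem 3.1)
reduced it to $64$, and suspected that $64$ is not optimal; for $N$ chains their
argument gives $4^{2N-1}$. For additive L\'evy processes, Khoshnevisan and Xiao
(2007, \S4) bound the expected volume over a time cube of large side $2k$ by
$4^Ne^{2Nk}\capa(F)$. Asselah, Okada, Schapira, and Sousi (2023) prove
comparisons, with unspecified constants, for sums of simple random walks.

\subsection{The main results}
Let $\zeta_1,\ldots,\zeta_N$ be mean-one exponential variables, independent of
each other and of $\X$, and let $[\bm0,\bm\zeta]:=\prod_j[0,\zeta_j]$. The
volume that matches the normalization of $\capa$ is
\[
  \vol(F):=\E\big[\lambda_d\big(\X([\bm0,\bm\zeta])\oplus F\big)\big].
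\]
We call $X_j$ \emph{symmetric} if it has the same law as $-X_j$.

\begin{theorem}\label{th:main}
Let $\X$ be an $N$-parameter additive L\'evy process on $\R^d$.
\begin{enumerate}
\item[(a)] For all Borel sets $F\subseteq\R^d$,
\[
  2^{-N}\capa(F)\le\vol(F)\le\binom{2N-1}{N}\capa(F).
\]
\item[(b)] If at least one of $X_1,\ldots,X_N$ is symmetric, then
\[
  \vol(F)\le\binom{2N-2}{N-1}\capa(F).
\]
\item[(c)] For every $N\ge1$ and $d\ge1$, the constant in (b) is best possible,
even if all of the $X_j$'s are symmetric and $F$ is compact. The lower bound in
(a) is attained by an example with $d=N$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have $\binom{2N-1}{N}=(2-\frac1N)\binom{2N-2}{N-1}$. Hence the upper
constant in (a) is within a factor less than $2$ of the best one, which has
order $4^N/\sqrt N$.\qed
\end{remark}

For deterministic times we obtain the following. It contains \eqref{eq:KX},
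and it replaces the factor $4^Ne^{2Nk}$ mentioned above by
$\binom{2N-1}{N}(1+2k)^N$.

\begin{corollary}\label{co:box}
For all $r>0$ and all Borel sets $F\subseteq\R^d$,
\begin{multline*}
  \Big(\frac{1-e^{-r}}2\Big)^N\capa(F)
  \le\E\big[\lambda_d\big(\X([0,r]^N)\oplus F\big)\big]\\
  \le(1+r)^N\binom{2N-1}{N}\capa(F).
\end{multline*}
\end{corollary}

The next result controls all level sets of a function at once. Here we find
the optimal constant with no symmetry hypothesis.

\begin{theorem}\label{th:strong}
For every additive L\'evy process and every real $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:strong}
  \int_0^\infty 2s\,\vol(\{|f|>s\})\,ds
  \le\frac{4^N}{(2\pi)^d}\int_{\R^d}\frac{|\hat f(\xi)|^2}{\K(\xi)}\,d\xi .
\end{equation}
No constant smaller than $4^N$ is valid in all dimensions.
\end{theorem}

For one symmetric process this is Maz'ya's strong-type inequality, in the form
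given by Vondra\v cek (1996) and by Fukushima and Uemura (2003). A two-parameter
inequality of this type, on the product of two trees, is due to Arcozzi,
Mozolyako, Perfekt, and Sarfatti (2018).

Both theorems come from discrete estimates. Let $Z_1,\ldots,Z_N$ be independent
time-homogeneous Markov chains on countable sets $V_1,\ldots,V_N$, with
arbitrary initial laws and substochastic transition matrices. Suppose that $Z_j$
is alive at times $0,\ldots,\tau_j$, where $\E\tau_j<\infty$. We call $Z_j$
\emph{reversible} if $(Z_j(0),\ldots,Z_j(\tau_j))$ has the same law as
$(Z_j(\tau_j),\ldots,Z_j(0))$. Put $V:=\prod_jV_j$ and
$Z(\bm t):=(Z_1(t_1),\ldots,Z_N(t_N))$. For $w:V\to\R_+$ and $A\subseteq V$
define
\[
  Sw:=\sum_{\bm t\le\bm\tau}w(Z(\bm t)),\qquad
  \mathrm{Cap}(A):=\sup_w\frac{(\E[Sw])^2}{\E[(Sw)^2]} .
\]
The supremum is over those $w$ that vanish off $A$ and satisfy
$0<\E[(Sw)^2]<\infty$, with $\sup\varnothing:=0$.

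\begin{theorem}\label{th:chains}
For all $A\subseteq V$,
\[
  \mathrm{Cap}(A)\le\P\{Z(\bm t)\in A\text{ for some }\bm t\le\bm\tau\}
  \le2^N\binom{2N-1}{N}\mathrm{Cap}(A).
\]
If one of the chains is reversible, then the upper constant can be replaced by
$2^N\binom{2N-2}{N-1}$, and this is best possible.
\end{theorem}

Lyons, Peres, and Schramm allow unkilled chains and weights that depend on
time. That setting is covered by applying Theorem \ref{th:chains} to space-time
chains killed at a fixed time, and letting that time grow. Their ratio $64$ is
thereby lowered to $12$.

Our proof starts, like theirs and that of Salisbury (1996), from a lexicographic
hitting time and its successive projections. This idea goes back to Fitzsimmons
and Salisbury (1989). The gain comes from two changes. First, we pair forward
projections with backward ones (Lemma \ref{lem:pair}), so that each coordinate
is projected at most once in each factor. Second, we keep track of the whole
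distribution of the projections rather than their $L^2$-norms
(Lemma \ref{lem:hardy}).

Sections \ref{sec:marked} and \ref{sec:chains} treat Markov chains. In Sections
\ref{sec:limit} and \ref{sec:proofs} we pass to L\'evy processes and prove the
inequalities. All assertions of optimality are proved in Section
\ref{sec:sharp}. One natural question is left unanswered.

\begin{problem}
Does Theorem \ref{th:main}(b) hold when $N\ge2$ and none of the $X_j$'s is
symmetric? We have neither a proof nor a counterexample. For $N=2$ we know only
that the best general constant lies in $[2,3]$.
\end{problem}

\section{\bf Marked paths and their projections}\label{sec:marked}

Consider first a single chain, with initial law $\iota$ and killing
probabilities $\kappa$. A path is a finite word $\omega=z_0\cdots z_n$, and
\[
  \P(\omega)=\iota(z_0)\,p(\omega)\,\kappa(z_n),
\]
where $p(\omega)$ is the product of the transition probabilities along
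$\omega$. A \emph{marked path} is a pair $(\omega,t)$ with $0\le t\le n$. We give
it the mass $\Q(\omega,t):=\P(\omega)$. The measure $\Q$ is finite because
the lifetime has finite mean.

The \emph{past} of $(\omega,t)$ is the word $\alpha=z_0\cdots z_t$, its
\emph{present} is $z_t$, and its \emph{future} is the word
$\beta=z_t\cdots z_n$. The future does not record the value of $t$. Given the
present, the past and the future are independent under $\Q$, with laws
proportional to $\iota(z_0)p(\alpha)$ and $p(\beta)\kappa(z_n)$ respectively.

For $N$ chains, let $\Q$ be the product of these measures. A \emph{weight} is a
nonnegative function $a(\omega,\bm t)$ of the $N$ marked paths, and its
\emph{sojourn sum} is
\[
  Sa(\omega):=\sum_{\bm t\le\bm\tau}a(\omega,\bm t),
  \qquad\text{so that}\qquad \E[Sa]=\int a\,d\Q .
\]
We regard nonnegative functions of $\omega$, or of $Z(\bm t)$, as weights.

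Let $\Pi_j^+$ be the $\Q$-conditional expectation given the past of the $j$th
marked path and the whole of the other marked paths. Define $\Pi_j^-$ in the
same way, using the future. Operators with different subscripts commute, since
$\Q$ is a product measure. For $\pi\in\{+,-\}^N$ put
$\Pi^\pi:=\prod_j\Pi_j^{\pi_j}$, and call $a$ \emph{$\pi$-adapted} if
$\Pi^\pi a=a$. Finally, let $\Pi^0$ be the $\Q$-conditional expectation given
$Z(\bm t)$. We view $\Pi^0a$ as a function on $V$ that vanishes at states which
are never visited. By the tower property, $\Pi^0\Pi^\pi=\Pi^0$.

\begin{lemma}\label{lem:pair}
Let $w:V\to\R_+$. Suppose that, for every $\pi\in\{+,-\}^N$, the weight $a^\pi$
is $\pi$-adapted and $\Pi^0a^\pi=w$. Then
\[
  \E\big[(Sw)^2\big]\le\sum_\pi\E\big[Sa^\pi\cdot Sa^{-\pi}\big].
\]
\end{lemma}

\begin{proof}
Write $\bm s\prec_\pi\bm t$ if $s_j\le t_j$ whenever $\pi_j=+$, and
$s_j\ge t_j$ whenever $\pi_j=-$. We claim that
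\begin{equation}\label{eq:pair}
  \E\sum_{\bm s\prec_\pi\bm t}w(Z(\bm s))\,w(Z(\bm t))
  =\E\sum_{\bm s\prec_\pi\bm t}a^\pi(\omega,\bm s)\,a^{-\pi}(\omega,\bm t).
\end{equation}
Two marks $u\le v$ cut a single path into three words $\alpha,\gamma,\beta$, and
the probability of the path factors as
\[
  \big[\iota(z_0)p(\alpha)\big]\cdot p(\gamma)\cdot\big[p(\beta)\kappa(z_n)\big].
\]
Give each doubly marked path this mass. Once the states at the two marks are
fixed, the outer words $\alpha$ and $\beta$ are independent. They have the
conditional laws of a past and of a future under $\Q$, given the respective
states.

Apply this in every coordinate, with the marks $s_j$ and $t_j$. If
$\bm s\prec_\pi\bm t$, then $a^\pi(\omega,\bm s)$ depends on just one of the two
outer words in each coordinate, and $a^{-\pi}(\omega,\bm t)$ depends on just the
other one. Therefore, given $Z(\bm s)=y$ and $Z(\bm t)=z$, their product has
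mean $\Pi^0a^\pi(y)\,\Pi^0a^{-\pi}(z)=w(y)w(z)$. This proves \eqref{eq:pair}.

The right side of \eqref{eq:pair} is at most $\E[Sa^\pi\cdot Sa^{-\pi}]$. Since
every pair $(\bm s,\bm t)$ is ordered by at least one $\pi$, the lemma follows
by summing over $\pi$.
\end{proof}

Next we estimate the effect of one projection. Let $g\ge0$ be a bounded function
of $\omega$. The marked paths with a given past are in one-to-one
correspondence with the paths that begin with that word. Similarly, those with
a given future correspond to the paths that end with that word. Hence each value
$\Pi_j^\pm g(\omega,\bm t)$ is a value of the martingale $\E[g\mid\mathscr F_k]$,
where $\mathscr F_k$ reveals the other paths together with the first [for $+$]
or the last [for $-$] $k$ letters of $\omega_j$. Let $M_j^\pm g$ be the maximal
function of this martingale. Then, for every weight $a$,
\begin{equation}\label{eq:dual}
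  \E\big[g\cdot S(\Pi_j^\pm a)\big]=\int a\,\Pi_j^\pm g\,d\Q
  \le\E\big[M_j^\pm g\cdot Sa\big].
\end{equation}
Doob's $L^2$-inequality and duality now give
\begin{equation}\label{eq:BDG}
  \|S(\Pi_j^\pm a)\|_{L^2(\P)}\le2\|Sa\|_{L^2(\P)},
\end{equation}
which is an inequality of Burkholder, Davis, and Gundy (1972).

When $Sa$ is an indicator we can do better than iterating \eqref{eq:BDG}.
For integers $k\ge0$ define $\ell_k(x):=(\log(1/x))^k/k!$ on $(0,1)$, and
$\ell_k:=0$ on $[1,\infty)$. These functions are nonincreasing, and
\begin{equation}\label{eq:ell}
  \int_0^1\ell_k(x)\ell_l(x)\,dx=\binom{k+l}{k}.
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $h$ and $h'$ be weights with $Sh=Sh'=\1_\Gamma$ for an event $\Gamma$.
Suppose that $a$ is obtained from $h$ by applying $k$ of the operators
$\Pi_j^\pm$, and that $b$ is obtained from $h'$ by applying $l$ of them. Then
\[
  \E[Sa\cdot Sb]\le\binom{k+l}{k}\P(\Gamma).
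\]
\end{lemma}

\begin{proof}
We may assume that $c:=\P(\Gamma)>0$. Let
$g^\downarrow(x):=\inf\{s:\P\{g>s\}\le x\}$ be the decreasing rearrangement of
$g\ge0$, and let $Hu(x):=x^{-1}\int_0^xu$. If $M$ is any of the operators
$M_j^\pm$ and $g$ is bounded, then
\begin{equation}\label{eq:HL}
  (Mg)^\downarrow\le Hg^\downarrow .
\end{equation}
This is classical; see Hardy and Littlewood (1930) and Blackwell and Dubins
(1963). Indeed, if $s<(Mg)^\downarrow(x)$, then $r:=\P\{Mg>s\}>x$. Doob's
inequality gives $sr\le\E[g;Mg>s]\le\int_0^rg^\downarrow$, and so
$s\le Hg^\downarrow(r)\le Hg^\downarrow(x)$.

Put $\phi_k(x):=\ell_k(x/c)$, and note that
$\int_x^\infty\phi_k(y)\,dy/y=\phi_{k+1}(x)$. We apply \eqref{eq:dual} and
\eqref{eq:HL}, $k$ times each, and then Fubini's theorem, to find that
\begin{equation}\label{eq:major}
  \E[g\cdot Sa]\le\int_0^cH^kg^\downarrow\,dx=\int_0^1g^\downarrow\phi_k\,dx .
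\end{equation}
By monotone convergence this holds for all $g\ge0$. It also holds with $(b,l)$
in place of $(a,k)$.

Given $r\in(0,1]$, there is a function $g$ with $0\le g\le1$, $\E g=r$, and
$\E[g\cdot Sb]=\int_0^r(Sb)^\downarrow$: take $g=1$ where $Sb$ exceeds a suitable
level, $g=0$ where it is below that level, and $g$ constant at that level. Since
$\phi_l$ is nonincreasing, we deduce that
\[
  \int_0^r(Sb)^\downarrow\,dx\le\int_0^1g^\downarrow\phi_l\,dx
  \le\int_0^r\phi_l\,dx .
\]
The function $\phi_k$ is a positive mixture of the indicators of the intervals
$(0,r)$. Thus \eqref{eq:major}, with $g=Sb$, yields
\[
  \E[Sa\cdot Sb]\le\int_0^1(Sb)^\downarrow\phi_k\,dx\le\int_0^1\phi_l\phi_k\,dx .
\]
The lemma now follows from \eqref{eq:ell}.
\end{proof}

\section{\bf Proof of the inequalities of Theorem \ref{th:chains}}
\label{sec:chains}

The lower bound is the Cauchy--Schwarz inequality, since $Sw=0$ unless $A$ is
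hit. The upper bounds follow from the next result, applied to $f=\1_A$.

\begin{proposition}\label{pr:chains}
Let $f:V\to\R_+$ be bounded, and put $f^*:=\max_{\bm t\le\bm\tau}f(Z(\bm t))$.
There exists $w:V\to\R_+$, vanishing wherever $f$ does, such that
\[
  \E[S(fw)]=\E\big[(f^*)^2\big]\quad\text{and}\quad
  \E\big[(Sw)^2\big]\le C\,\E\big[(f^*)^2\big],
\]
where:
\begin{enumerate}
\item[(i)] $C=8^N$ in general;
\item[(ii)] $C=2^N\binom{2N-1}{N}$ if $f$ is an indicator; and
\item[(iii)] $C=2^N\binom{2N-2}{N-1}$ if $f$ is an indicator and one of the
chains is reversible.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\bm T(\omega)$ be a time at which $f^*$ is attained. Define
$h(\omega,\bm t):=f^*(\omega)\1\{\bm t=\bm T(\omega)\}$ and $w:=\Pi^0h$. Then
$w$ vanishes wherever $f$ does, and
\[
  \E[S(fw)]=\int f(Z(\bm t))\,h\,d\Q=\E\big[(f^*)^2\big].
\]
Set $a^\pi:=\Pi^\pi h$. By \eqref{eq:BDG},
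$\|Sa^\pi\|_{L^2(\P)}\le2^N\|f^*\|_{L^2(\P)}$. Lemma \ref{lem:pair} and the
Cauchy--Schwarz inequality give the assertion with $C=2^N\cdot4^N$.

(ii) Let $f=\1_A$, and let $\Gamma$ be the event that $A$ is hit. Write
$\omega=(\omega_1,\omega')$, $\bm t=(t_1,\bm t')$, and $Z=(Z_1,Z')$. Define
\[
  B(\omega'):=\{z\in V_1:\ (z,Z'(\bm t'))\in A\text{ for some }\bm t'\}.
\]
For each $z\in B(\omega')$ choose one such time, and call it
$\bm T'(z,\omega')$. Let $h^+(\omega,\bm t):=1$ if $t_1$ is the first time at
which $Z_1$ lies in $B(\omega')$ and $\bm t'=\bm T'(Z_1(t_1),\omega')$; otherwise
let $h^+:=0$. Then $Sh^+=\1_\Gamma$ and $\Pi_1^+h^+=h^+$. As in (i), the function
$w:=\Pi^0h^+$ vanishes off $A$, and $\E[Sw]=\P(\Gamma)$.

Set $a^\pi:=\Pi^\pi h^+$. If $\pi_1=+$, then the factor $\Pi_1^+$ can be
omitted. Hence one of $a^\pi$ and $a^{-\pi}$ involves only $N-1$ projections,
and the other involves $N$. By Lemma \ref{lem:hardy},
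\[
  \E\big[Sa^\pi\cdot Sa^{-\pi}\big]\le\binom{2N-1}{N}\P(\Gamma),
\]
and Lemma \ref{lem:pair} finishes the proof.

(iii) Relabel the chains so that $Z_1$ is reversible. Define $h^-$ as we defined
$h^+$, but with ``last time'' in place of ``first time.'' Then $Sh^-=\1_\Gamma$
and $\Pi_1^-h^-=h^-$. Consider the map that reverses $\omega_1$ and replaces
$t_1$ by $\tau_1-t_1$. It preserves $\Q$, fixes $Z(\bm t)$, and exchanges $h^+$
and $h^-$. Consequently $\Pi^0h^-=\Pi^0h^+=w$. We may therefore use
$a^\pi:=\Pi^\pi h^{\pi_1}$ in Lemma \ref{lem:pair}. Every $a^\pi$ now involves
only $N-1$ projections, and Lemma \ref{lem:hardy} applies with $k=l=N-1$.
\end{proof}

\section{\bf From random walks to L\'evy processes}\label{sec:limit}

\subsection{Random walks}
Let $W_1,\ldots,W_N$ be independent random walks, started at $0$, on a countable
abelian group $\G$. Fix $q\in(0,1)$, and let $\tau_1,\ldots,\tau_N$ be independent
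of each other and of the walks, with $\P\{\tau_j\ge k\}=q^k$. Put
$W(\bm k):=\sum_jW_j(k_j)$ and
\[
  O_W:=(1-q)^N\sum_{\bm k\le\bm\tau}\delta_{W(\bm k)} .
\]
The total mass of $O_W$ has mean one and finite variance. For finitely supported
$f,\nu:\G\to\R_+$, with $f\not\equiv0$, define
\begin{gather*}
  \mathscr N_W(f):=\E\sum_{x\in\G}\max_{\bm k\le\bm\tau}f(x-W(\bm k))^2,\qquad
  \mathscr J_W(\nu):=\E\sum_{x\in\G}(O_W*\nu)(x)^2,\\
  \Lambda_W(f):=\mathscr N_W(f)\,\min_\nu\frac{\mathscr J_W(\nu)}{(\int f\,d\nu)^2}.
\end{gather*}
The minimum is over the probability measures $\nu$ on the finite set $\{f>0\}$.

\begin{lemma}\label{lem:hom}
Let $\theta_m:\G\to\G_m$ be homomorphisms such that each $x\ne0$ satisfies
$\theta_m(x)\ne0$ for all large $m$. For large $m$, define $f_m$ on $\G_m$ by
$f_m(\theta_mx):=f(x)$ if $f(x)>0$, and $f_m:=0$ elsewhere. Then
\[
  \Lambda_W(f)\le\liminf_{m\to\infty}\Lambda_{\theta_mW}(f_m).
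\]
\end{lemma}

\begin{proof}
On any finite set, $\theta_m$ is injective for large $m$. We apply this first to
$\{f>0\}$, and identify the measures on $\{f>0\}$ with those on $\{f_m>0\}$.
Merging the atoms of a positive measure increases the sum of the squares of
their masses. Hence $\mathscr J_{\theta_mW}(\nu)\ge\mathscr J_W(\nu)$.

Next we apply it to the random finite set
$\{W(\bm k):\bm k\le\bm\tau\}\oplus\{f>0\}$. It follows that, almost surely, the
sums that define $\mathscr N_{\theta_mW}(f_m)$ and $\mathscr N_W(f)$ agree for
large $m$. By Fatou's lemma,
$\mathscr N_W(f)\le\liminf_m\mathscr N_{\theta_mW}(f_m)$.
\end{proof}

\begin{lemma}\label{lem:walk}
Suppose that $\G$ is finite or $\G=\Z^d$. Then $\Lambda_W(f)\le8^N$. If $f$ is an
indicator, then $\Lambda_W(f)\le2^N\binom{2N-1}{N}$. If, in addition, one of the
walks is symmetric, then $\Lambda_W(f)\le2^N\binom{2N-2}{N-1}$.
\end{lemma}

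\begin{proof}
By Lemma \ref{lem:hom}, applied to reduction modulo $m$, we may assume that $\G$
is finite. Let $\Theta_1,\ldots,\Theta_N$ be uniform on $\G$ and independent of
each other and of everything else. Consider the chains
$Z_j(k):=\Theta_j-W_j(k)$, $0\le k\le\tau_j$. If $W_j$ is symmetric, then $Z_j$ is
reversible. Put $\Theta:=\sum_j\Theta_j$ and $\tilde f(z):=f(z_1+\cdots+z_N)$.
Then
\[
  \E\big[(\tilde f^*)^2\big]=\mathscr N_W(f)/|\G| .
\]

Let $w\ge0$ vanish wherever $\tilde f$ does, with $w\not\equiv0$, and let
$\bar w(x)$ be the average of $w$ over the fiber $\{z:\sum_jz_j=x\}$. Given
$\Theta$, $\bm\tau$, and the walks, $Z(\bm k)$ is uniform on the fiber over
$\Theta-W(\bm k)$. Hence the conditional mean of $Sw$ is
$(1-q)^{-N}(O_W*\bar w)(\Theta)$. This and Jensen's inequality give
\[
  \E\big[(Sw)^2\big]\ge\frac{\mathscr J_W(\bar w)}{(1-q)^{2N}|\G|},\qquad
  \E[S(\tilde fw)]=\frac{\sum_xf(x)\bar w(x)}{(1-q)^N|\G|}.
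\]
Normalizing $\bar w$ to be a probability measure, we obtain
\begin{equation}\label{eq:Lambda}
  \Lambda_W(f)\le
  \frac{\E[(\tilde f^*)^2]\,\E[(Sw)^2]}{(\E[S(\tilde fw)])^2}.
\end{equation}
Now choose $w$ according to Proposition \ref{pr:chains}.
\end{proof}

\subsection{Passage to the limit}
Let $O$ be the occupation measure of $\X$ on $[\bm0,\bm\zeta]$. Its total mass has
mean one, and $\hat O(\xi)=\prod_j\int_0^{\zeta_j}e^{i\xi\cdot X_j(t)}\,dt$. Since
\[
  \E\bigg|\int_0^{\zeta_j}e^{i\xi\cdot X_j(t)}\,dt\bigg|^2
  =2\Re\int_0^\infty\!\!\int_0^\infty e^{-s-u-u\Psi_j(\xi)}\,du\,ds
  =2\Re\frac1{1+\Psi_j(\xi)},
\]
we have $\E|\hat O|^2=2^N\K$. By Plancherel's theorem, for all finite signed
measures $\mu$,
\begin{equation}\label{eq:energy}
  2^N\I(\mu)=\E\big[\|O*\mu\|_{L^2(\R^d)}^2\big].
\end{equation}
Here the norm of a measure is infinite unless it has a square-integrable density.
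Note also that $\K>0$, so $\I(\mu)>0$ when $\mu\neq0$.

For a Borel function $f\ge0$ define
\[
  \mathscr N(f):=\int_0^\infty2s\,\vol(\{f>s\})\,ds
  =\E\int_{\R^d}\sup_{\bm t\in[\bm0,\bm\zeta]}f(x-\X(\bm t))^2\,dx .
\]
Measurability is discussed in Lemma \ref{lem:inner} below.

\begin{proposition}\label{pr:limit}
Let $f:\R^d\to\R_+$ be upper semicontinuous, with compact support and
$\mathscr N(f)>0$. Then there are random walks $W^n_1,\ldots,W^n_N$ and functions
$f_n$ on lattices isomorphic to $\Z^d$, and a probability measure $\mu$ on the
support of $f$, such that
\[
  2^N\mathscr N(f)\,\I(\mu)\le
  \Big(\limsup_{n\to\infty}\Lambda_{W^n}(f_n)\Big)\Big(\int f\,d\mu\Big)^2 .
\]
The walk $W_j^n$ is symmetric if $X_j$ is, and $f_n$ is an indicator if $f$ is.
\end{proposition}

\begin{proof}
We work on the lattice $\eta\Z^d$, where $\eta:=n^{-2}$. The $k$th step of
$W^n_j$ is $X_j(k/n)-X_j((k-1)/n)$, rounded coordinatewise toward zero. This
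rounding preserves symmetry. Let $\tau_j:=\lfloor n\zeta_j\rfloor$, so that
$q=e^{-1/n}$. Then
\begin{equation}\label{eq:round}
  \max_{k\le\tau_j}\|W^n_j(k)-X_j(k/n)\|\le\zeta_j\sqrt d/n .
\end{equation}

Almost surely, each $X_j$ is right-continuous and is continuous at $\zeta_j$. On
that event, for all $\bm t\in[\bm0,\bm\zeta]$, the choice
$k_j:=\min(\lceil nt_j\rceil,\tau_j)$ gives $W^n(\bm k)\to\X(\bm t)$. For
$\delta>0$ put $f^\delta(x):=\max_{\|y-x\|\le\delta}f(y)$, and let $x_n$ be the
lattice point with $x\in x_n+[0,\eta)^d$. Then
$f(x-\X(\bm t))\le f^\delta(x_n-W^n(\bm k))$ for all large $n$. By Fatou's lemma,
$\mathscr N(f)\le\liminf_n\eta^d\mathscr N_{W^n}(f^\delta)$ for each $\delta>0$.
We can therefore choose $\delta_n\to0$ so slowly that the restriction $f_n$ of
$f^{\delta_n}$ to the lattice satisfies
\begin{equation}\label{eq:lim1}
  \mathscr N(f)\le\liminf_{n\to\infty}\eta^d\mathscr N_{W^n}(f_n).
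\end{equation}
In particular $f_n\not\equiv0$ for large $n$.

Let $\nu_n$ attain the minimum in $\Lambda_{W^n}(f_n)$. Along a subsequence, to
which we now restrict, $\nu_n$ converges weakly to a probability measure $\mu$ on
the support of $f$. Each $f^\delta$ is upper semicontinuous, and
$f^\delta\downarrow f$ as $\delta\downarrow0$. Hence
\begin{equation}\label{eq:lim2}
  \limsup_{n\to\infty}\int f_n\,d\nu_n\le\int f\,d\mu .
\end{equation}

Parseval's identity on the lattice reads
\[
  \eta^{-d}\mathscr J_{W^n}(\nu_n)=\frac1{(2\pi)^d}
  \int_{[-\pi/\eta,\pi/\eta]^d}|\hat\nu_n(\xi)|^2\,
  \E|\hat O_{W^n}(\xi)|^2\,d\xi .
\]
For each $\xi$ we have $\hat\nu_n(\xi)\to\hat\mu(\xi)$. Also
$\hat O_{W^n}(\xi)\to\hat O(\xi)$ a.s., by \eqref{eq:round}, the relation
$n(1-q)\to1$, and the convergence of Riemann sums of c\`adl\`ag functions.
Fatou's lemma gives
\begin{equation}\label{eq:lim3}
  2^N\I(\mu)\le\liminf_{n\to\infty}\eta^{-d}\mathscr J_{W^n}(\nu_n).
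\end{equation}
Multiply \eqref{eq:lim1} by \eqref{eq:lim3}, and use \eqref{eq:lim2}, to finish.
\end{proof}

\section{\bf Proofs of the inequalities for L\'evy processes}\label{sec:proofs}

We first reduce the problem to compact sets.

\begin{lemma}\label{lem:inner}
For every Borel set $F$, $\vol(F)$ is well defined and equals the supremum of
$\vol(F')$ over the compact sets $F'\subseteq F$.
\end{lemma}

\begin{proof}
Realize $(X_1,\ldots,X_N,\bm\zeta)$ on a standard Borel space. The set of
$(x,\omega,\bm t,y)$ with $\bm t\in[\bm0,\bm\zeta]$, $y\in F$, and
$x=\X(\bm t)+y$ is Borel. Its projection $\Delta$ on the variables $(x,\omega)$
is analytic, hence universally measurable, and
$\vol(F)=(\lambda_d\otimes\P)(\Delta)$. By the Jankov--von Neumann theorem
(Kechris, 1995, Theorems 18.1 and 21.10), we can select $(\bm t,y)$ as a
universally measurable function on $\Delta$.

Restrict $\lambda_d\otimes\P$ to a subset of $\Delta$ of finite measure, and
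take its image under the selected $y$. This is a finite Borel measure, carried
by $F$, that gives each compact $F'\subseteq F$ mass at most $\vol(F')$. Its
inner regularity implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a) and (b)]
The lower bound is the usual second-moment argument. Let $\mu$ be a probability
measure on a compact subset of $F$, with $\I(\mu)<\infty$. By \eqref{eq:energy},
$O*\mu$ has a square-integrable density a.s. This measure is carried by
$\X([\bm0,\bm\zeta])\oplus F$, and its mean total mass is one. The
Cauchy--Schwarz inequality gives $1\le\vol(F)\cdot2^N\I(\mu)$, as required.

For the upper bounds, Lemma \ref{lem:inner} allows us to assume that $F$ is
compact, and we may also assume that $\vol(F)>0$. Since
$\mathscr N(\1_F)=\vol(F)$, Proposition \ref{pr:limit} and Lemma \ref{lem:walk}
produce a probability measure $\mu$ on $F$ with
\[
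  \vol(F)\,\I(\mu)\le\binom{2N-1}{N}.
\]
If some $X_j$ is symmetric, then the right side can be replaced by
$\binom{2N-2}{N-1}$. Finally, $1/\I(\mu)\le\capa(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:box}]
Let $v$ be the expectation in the corollary. We can cover $[\bm0,\bm\zeta]$ by
$\prod_j\lceil\zeta_j/r\rceil$ grid cubes of side $r$. The image of each cube
under $\X$ is a translate of a copy of $\X([0,r]^N)$. Therefore
$\vol(F)\le(1-e^{-r})^{-N}v$.

In the other direction, cut each time axis at the points of an independent
rate-one Poisson process. On average, $(1+r)^N$ of the resulting boxes have
their lower corner in $[0,r]^N$, and these boxes cover $[0,r]^N$. Given its lower
corner, the image of a box is a translate of a copy of $\X([\bm0,\bm\zeta])$.
Therefore $v\le(1+r)^N\vol(F)$. Now apply Theorem \ref{th:main}(a).
\end{proof}

\begin{proof}[Proof of \eqref{eq:strong}]
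The left side is $\mathscr N(|f|)$, and we may assume that it is positive. By
Proposition \ref{pr:limit} and Lemma \ref{lem:walk}, some probability measure
$\mu$ satisfies
\[
  \mathscr N(|f|)\,\I(\mu)\le4^N\Big(\int|f|\,d\mu\Big)^2 .
\]
In particular $0<\I(\mu)<\infty$. Put $\sigma:=\mathrm{sgn}(f)\mu$. Because
$|O*\sigma|\le O*\mu$, identity \eqref{eq:energy} shows that
$\I(\sigma)\le\I(\mu)$. Fourier inversion and the Cauchy--Schwarz inequality give
\[
  \Big(\int|f|\,d\mu\Big)^2=\Big(\int f\,d\sigma\Big)^2
  \le\frac{\I(\mu)}{(2\pi)^d}\int_{\R^d}\frac{|\hat f(\xi)|^2}{\K(\xi)}\,d\xi .
\]
Combine the two displays and divide by $\I(\mu)$.
\end{proof}

\section{\bf Optimality of the constants}\label{sec:sharp}

The lower bound of Theorem \ref{th:main}(a) is easily attained. Take $d=N$,
$F:=\{0\}$, and $X_j(t):=te_j$, where $e_1,\ldots,e_d$ is the standard basis.
Then $\vol(F)=\prod_j\E\zeta_j=1$. Also $\K(\xi)=\prod_j(1+\xi_j^2)^{-1}$, so
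$\capa(F)=2^N$.

For the upper bounds, write $b:=\binom{2N-2}{N-1}$ and $\ell:=\ell_{N-1}$. By
\eqref{eq:ell}, $\int_0^1\ell^2=b$. We recall that $\ell$ is the density of the
product of $N$ independent variables that are uniform on $(0,1)$.

\subsection{An example}
Let $d=3N$, write $x=(x^1,\ldots,x^N)$ with $x^j\in\R^3$, and put
$r(x):=(\|x^1\|,\ldots,\|x^N\|)$. Let $X_j$ be Brownian motion in the $j$th
block of coordinates, with $\Psi_j(\xi)=\|\xi^j\|^2$.

Such a motion in $\R^3$, started at $y$ with $\|y\|>\rho$, hits the closed ball
of radius $\rho$ about the origin by time $\zeta_j$ with probability
$\rho e^{\rho-\|y\|}/\|y\|$. Thus, when the starting point is distributed as
$\lambda_3$, the minimal distance to the origin during $[0,\zeta_j]$ has
distribution function $\frac43\pi\rho^3+4\pi\rho(1+\rho)$. Its density is
$4\pi(1+\rho)^2\ge4\pi$. The $N$ minimal distances are independent, and they are
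attained simultaneously at some $\bm t\in[\bm0,\bm\zeta]$. It follows that, for all
Borel functions $\Phi:\R^N_+\to\R_+$,
\begin{equation}\label{eq:radial}
  \mathscr N(\Phi\circ r)\ge(4\pi)^N\int_{\R^N_+}\Phi(s)^2\,ds .
\end{equation}

\begin{proposition}\label{pr:example}
For this process, the supremum of $\vol(F)/\capa(F)$ over compact sets $F$ of
positive capacity is at least $b$.
\end{proposition}

\begin{proof}
For $L>1$ and $\e>0$ define
\[
  D:=\{s\in[0,L]^N:\ s_1\cdots s_N\le1\},\qquad F:=\{x:\ r(x)\in\e D\}.
\]
The set $F$ is compact, and \eqref{eq:radial} gives
\begin{equation}\label{eq:volF}
  \vol(F)\ge(4\pi\e)^N\lambda_N(D).
\end{equation}

Let $\mu$ be a probability measure on $F$; we seek a lower bound for its energy.
Write $(1+\|\xi^j\|^2)^{-1}=\int_0^\infty e^{-t-t\|\xi^j\|^2}dt$ and apply
Tonelli's theorem to see that
\[
  \I(\mu)=\iint\prod_{j=1}^N\frac{e^{-\|x^j-y^j\|}}{4\pi\|x^j-y^j\|}\,
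  \mu(dx)\,\mu(dy).
\]
The energy is convex, and both it and $F$ are invariant under rotations of each
block. We may therefore assume that $\mu$ is invariant too. Let $\sigma$ be the
law of $r(x)/\e$ under $\mu$; it is a probability measure on $D$. By Newton's
theorem, the average of $\|x^j-y^j\|^{-1}$ over two spheres about the origin is
the reciprocal of the larger radius. Hence
\[
  \I(\mu)\ge\frac{e^{-2NL\e}}{(4\pi\e)^N}\,J,\quad\text{where}\quad
  J:=\iint\prod_{j=1}^N\frac1{\max(r_j,r_j')}\,\sigma(dr)\,\sigma(dr').
\]

If $\sigma$ charges a coordinate hyperplane, then $J=\infty$. Otherwise
$J=\int\psi^2\,ds$, where
\[
  \psi(s):=\int\prod_{j=1}^N\frac{\1\{s_j<r_j\}}{r_j}\,\sigma(dr)
  \qquad(s\in\R^N_+).
\]
The function $\psi$ vanishes off $D$. Put $g(s):=\ell(s_1\cdots s_N)$. Since
$\ell$ is nonincreasing and $r_1\cdots r_N\le1$ on $D$,
\[
  \int_D\psi g\,ds=\int\sigma(dr)\int_{(0,1)^N}\ell\Big(\prod_jr_ju_j\Big)du
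  \ge\int_0^1\ell(v)^2\,dv=b .
\]
The Cauchy--Schwarz inequality now gives $J\ge b^2/\int_Dg^2$. This bounds
$\capa(F)$ from above. Together with \eqref{eq:volF}, it shows that
\[
  \frac{\vol(F)}{\capa(F)}\ge e^{-2NL\e}\,\frac{b^2\lambda_N(D)}{\int_Dg^2\,ds}.
\]

The image of Lebesgue measure on $[0,L]^N$ under $s\mapsto s_1\cdots s_N$ has
density $\ell(v/L^N)$. Moreover, for $v\in(0,1)$, the ratio
$\ell(v/L^N)/\ell(L^{-N})$ decreases to $1$ as $L\to\infty$. By dominated
convergence,
\[
  \frac{\int_Dg^2\,ds}{\lambda_N(D)}
  =\frac{\int_0^1\ell(v)^2\ell(v/L^N)\,dv}{\int_0^1\ell(v/L^N)\,dv}
  \longrightarrow b\qquad\text{as }L\to\infty .
\]
Let $\e\downarrow0$ and then $L\to\infty$ to finish the proof.
\end{proof}

\begin{proof}[Optimality in Theorem \ref{th:strong}]
For the same process take $f(x):=\prod_j\varphi(x^j/\e)$, where
$\varphi\in C_c^\infty(\R^3)$ is radial. By \eqref{eq:radial}, the left side of
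\eqref{eq:strong} is at least $(\e\int\varphi(y)^2\|y\|^{-2}\,dy)^N$. The right
side equals $4^N(\e\int\|\nabla\varphi\|^2+\e^3\int\varphi^2)^N$. Let
$\e\downarrow0$, and recall that $4$ is the best constant in Hardy's inequality
$\int\varphi^2\|y\|^{-2}\le4\int\|\nabla\varphi\|^2$ for radial functions on
$\R^3$.
\end{proof}

\subsection{Other dimensions, and Markov chains}
Suppose that a constant $C$ satisfies
\begin{multline}\label{eq:hyp}
  \Lambda_W(\1_A)\le C\quad\text{for all symmetric walks $W_1,\ldots,W_N$ on }\Z^{3N},\\
  \text{all $q\in(0,1)$, and all finite }A\ne\varnothing .
\end{multline}
Then Proposition \ref{pr:limit} gives $\vol(F)\le2^{-N}C\capa(F)$ for the
process of the example and all compact $F$. Hence $C\ge2^Nb$, by Proposition
\ref{pr:example}. Both of the remaining assertions follow from this observation.

\begin{proof}[Optimality in Theorem \ref{th:chains}]
Suppose that the upper bound holds with constant $C$ for reversible chains. By
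\eqref{eq:Lambda}, $\Lambda_W(\1_A)\le C$ for symmetric walks on finite groups.
Lemma \ref{lem:hom} then gives \eqref{eq:hyp}, and so $C\ge2^Nb$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th:main}(c)]
Fix $d\ge1$. Suppose that $\vol(F)\le c\,\capa(F)$ for all symmetric processes
$X_1,\ldots,X_N$ on $\R^d$ and all compact $F$. By Lemma \ref{lem:inner}, the same
then holds for all Borel sets $F$.

Let $W_1,\ldots,W_N$ be symmetric walks on $\Z$, let $q\in(0,1)$, and let
$A\subset\Z$ be finite and nonempty. Take independent Poisson processes $P_j$ of
rate $q/(1-q)$, and define
\[
  X_j(t):=W_j(P_j(t))\,e_1,\qquad \tau_j:=P_j(\zeta_j),\qquad
  F:=Ae_1\oplus[0,1)^d .
\]
Then $\P\{\tau_j\ge k\}=q^k$ and $\vol(F)=\mathscr N_W(\1_A)\in(0,\infty)$. Given
the walks and $\bm\tau$, the times that the $P_j$'s spend in the states
$0,\ldots,\tau_j$ during $[0,\zeta_j]$ are independent, with mean $1-q$. Thus, if
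we identify $\Z e_1$ with $\Z$, the conditional mean of $O$ is $O_W$.

For a probability measure $\mu$ on $F$, put $\nu(x):=\mu(xe_1+[0,1)^d)$. We use
\eqref{eq:energy}, the Cauchy--Schwarz inequality on each unit cube, and Jensen's
inequality to find that
\[
  2^N\I(\mu)\ge\E\sum_{x\in\Z}(O*\nu)(x)^2\ge\mathscr J_W(\nu)
  \ge\frac{\Lambda_W(\1_A)}{\vol(F)} .
\]
Therefore $\Lambda_W(\1_A)\le2^N\vol(F)/\capa(F)\le2^Nc$.

Finally, apply Lemma \ref{lem:hom} to the homomorphisms
$\theta_m(x):=\sum_ix_im^{i-1}$ from $\Z^{3N}$ to $\Z$. This is legitimate because
a nonzero polynomial has finitely many roots. We obtain \eqref{eq:hyp} with
$C=2^Nc$, and hence $c\ge b$.
\end{proof}

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item Arcozzi, N., Mozolyako, P., Perfekt, K.-M., and Sarfatti, G. (2018).
Bi-parameter potential theory and Carleson measures for the Dirichlet space on
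the bidisc. arXiv:1811.04990.
\item Asselah, A., Okada, I., Schapira, B., and Sousi, P. (2023). Branching random
walks and Minkowski sum of random walks. arXiv:2308.12948.
\item Benjamini, I., Pemantle, R., and Peres, Y. (1995). Martin capacity for Markov
chains. \emph{Ann.\ Probab.} \textbf{23}, 1332--1346.
\item Blackwell, D. and Dubins, L. E. (1963). A converse to the dominated
convergence theorem. \emph{Illinois J. Math.} \textbf{7}, 508--514.
\item Burkholder, D. L., Davis, B. J., and Gundy, R. F. (1972). Integral
inequalities for convex functions of operators on martingales. \emph{Proc.\ Sixth
Berkeley Symp.\ Math.\ Statist.\ Probab.}, Vol.\ II, 223--240.
\item Fitzsimmons, P. J. and Salisbury, T. S. (1989). Capacity and energy for
multiparameter Markov processes. \emph{Ann.\ Inst.\ H. Poincar\'e Probab.\ Statist.}
\textbf{25}, 325--350.
\item Fukushima, M. and Uemura, T. (2003). Capacitary bounds of measures and
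ultracontractivity of time changed processes. \emph{J. Math.\ Pures Appl.}
\textbf{82}, 553--572.
\item Hardy, G. H. and Littlewood, J. E. (1930). A maximal theorem with
function-theoretic applications. \emph{Acta Math.} \textbf{54}, 81--116.
\item Hawkes, J. (1979). Potential theory of L\'evy processes. \emph{Proc.\ London
Math.\ Soc.} \textbf{38}, 335--352.
\item Hawkes, J. (1984). Some geometric aspects of potential theory. \emph{Lecture
Notes in Math.} \textbf{1095}, Springer, 130--154.
\item Kakutani, S. (1944). Two-dimensional Brownian motion and harmonic functions.
\emph{Proc.\ Imp.\ Acad.\ Tokyo} \textbf{20}, 706--714.
\item Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\item Kesten, H. (1969). Hitting probabilities of single points for processes with
stationary independent increments. \emph{Mem.\ Amer.\ Math.\ Soc.} \textbf{93}.
\item Khoshnevisan, D. and Xiao, Y. (2007). Harmonic analysis of additive L\'evy
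processes. arXiv:0706.4164.
\item Khoshnevisan, D., Xiao, Y., and Zhong, Y. (2003). Measuring the range of an
additive L\'evy process. \emph{Ann.\ Probab.} \textbf{31}, 1097--1141.
\item Lyons, R., Peres, Y., and Schramm, O. (2003). Markov chain intersections and
the loop-erased walk. \emph{Ann.\ Inst.\ H. Poincar\'e Probab.\ Statist.}
\textbf{39}, 779--791.
\item Salisbury, T. S. (1996). Energy, and intersections of Markov chains.
\emph{Random Discrete Structures}, IMA Vol.\ Math.\ Appl.\ \textbf{76}, Springer,
213--225.
\item Vondra\v cek, Z. (1996). An estimate for the $L^2$-norm of a quasi continuous
function with respect to a smooth measure. \emph{Arch.\ Math.} \textbf{67},
408--414.
\item Yang, M. (2007a). On a theorem in multi-parameter potential theory.
\emph{Electron.\ Comm.\ Probab.} \textbf{12}, 267--275.
\item Yang, M. (2007b). On a general theorem for additive L\'evy processes.
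arXiv:0707.1847.
\end{list}
\endgroup
\end{document}
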